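\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{\bf The shortest time for entangling two superconducting $LC$
modes via a single qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two detuned $LC$ circuits with fixed longitudinal couplings to one
qubit, we determine the shortest time needed to generate a maximally
entangled state of large Schmidt rank $d$, including its exact leading
constant. For equal couplings $\lambda$ and incommensurate frequencies,
this time is $[1+o(1)]\pi^2\sqrt{Fd/32}/\lambda$ at fidelity $F<1$. It
is attained deterministically by ideal qubit pulses from arbitrary
coherent states, and it cannot be shortened by measurement and
feedback.
\end{abstract}

\maketitle

\section{Introduction}

Two harmonic oscillators can share any number of ebits, which makes
them attractive carriers of entanglement for quantum information
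processing. Their best known non-Gaussian entangled states are the
entangled coherent states \cite{sanders}. Chen, Tu and Zhang \cite{ctz}
proposed to generate these in two $LC$ circuits by rotating and
measuring a longitudinally coupled flux qubit. Their states have
Schmidt rank two, and carry almost one ebit when the coupling is
comparable to the circuit frequency. Qubit-mediated entanglement has
since been studied for thermal oscillators \cite{tufarelli}, two-mode
cat states have been realized \cite{wang,diringer}, and conditional
displacements have become a standard means of oscillator control
\cite{eickbusch}.

For larger states the preparation time becomes the main concern.
Ladder-climbing methods \cite{law,strauch} synthesize entangled qudits
with switchable exchange couplings. Their $n$th swap lasts a time
proportional to $n^{-1/2}$, which already points to a time of order
$\sqrt d$ for rank $d$. Recently, Zhou and Lucas \cite{zhou} showed
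that single-mode cat states with a fixed prime number of components
take a time of the order of their amplitude. Furches and Ortiz Marrero
\cite{furches} obtained time bounds for qubit-to-oscillator state
transfer from the growth of energy. These time bounds are matched by
protocols only up to constant or logarithmic factors. To our knowledge,
the exact speed at which one qubit can entangle two oscillators has not
been found.

In this paper we find this speed, asymptotically in $d$, for the device
of Ref.~\cite{ctz} with any nonzero couplings and any nonzero detuning.
It is fixed by a covering problem in phase space. A cover of the
reachable region limits the Schmidt rank, while a matching between the
phase-space cells of the two modes gives a pulse sequence. K\"onig's
theorem shows that the two agree. The main step of the construction is
to drive many coherent components in different directions
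simultaneously, each as fast as it could move alone.

\section{System setup}

With $\hbar=1$, the Hamiltonian of the device is
\begin{align}
H={}&\sum_{i=1}^2\big[\omega_ia_i^\dag a_i
+\lambda_i(a_i+a_i^\dag)\sigma_z\big]\nonumber\\
&-\tfrac12\big[\varepsilon(t)\sigma_z+\Delta(t)\sigma_x\big],
\label{ham}
\end{align}
where $\omega_i,\lambda_i>0$ are fixed and
$\sigma_z|0\rangle=|0\rangle$. The amplitudes of $\varepsilon$ and
$\Delta$ are unrestricted, so that qubit rotations take no time. A
protocol may also measure the qubit, couple it to ancillas and use
feedback, but it does not act on the circuits directly. Unless stated
otherwise, $\omega_1\ne\omega_2$ and the modes start in the vacuum.

A maximally entangled state of rank $d$ is any state
$|\Phi\rangle=d^{-1/2}\sum_{j=1}^d|\xi_j\rangle|\chi_j\rangle$ built
from two orthonormal families. The fidelity of a protocol is
$\langle\Phi|\hat\rho|\Phi\rangle$ averaged over measurement records,
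where $\hat\rho$ is the final state of the modes and $\Phi$ may depend
on the record. Let $T(d,F)$ be the infimum of the durations of
protocols with fidelity at least $F$.

We work in the interaction picture of the modes. Put
$a_i=\sqrt\pi(q_i+ip_i)$, so that $[q_i,p_i]=i/2\pi$, and let
$\hat z=(q_1,p_1,q_2,p_2)$. The operator $D(z)$ translates $\hat z$ by
$z=(z_1,z_2)\in\mathbb C^2=\mathbb R^4$. For one mode,
$D(y+ik)=e^{2\pi i(kq-yp)}$. The coherent states
$|z\rangle=D(z)|{\rm vac}\rangle$ have quadrature variance $1/4\pi$ and
overlaps of modulus $e^{-\pi|z-z'|^2/2}$, and for each mode
$\int|z\rangle\langle z|\,d^2z=1$.

Write $C(z)=D(\sigma_zz)$ for a conditional displacement. With the
controls off, the evolution over an interval $I$ is exactly
$C(\int_If\,dt)$, up to a global phase, where
\begin{align}
f(t)=-\frac{i}{\sqrt\pi}\big(\lambda_1e^{i\omega_1t},
\lambda_2e^{i\omega_2t}\big).
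\end{align}
Inserting $\pi$ pulses \cite{tian} multiplies $f$ by a sign $s(t)$. The
accompanying phase is still global, because it is quadratic in
$\sigma_z$. The compact convex set $K_I=\{\int_Isf\,dt:|s|\le1\}$ has
support function $h_I(u)=\int_I|u\cdot f|\,dt$. Since $|u\cdot f|$ is
almost periodic in $t$ and Lipschitz in $u$, the limit
\begin{align}
h(u)=\lim_{\tau\to\infty}h_{[t,t+\tau]}(u)/\tau \label{mean}
\end{align}
exists uniformly in $t$ and in unit vectors $u$. Let $K$ be the
symmetric convex set with support function $h$. The four real
components of $f$ are linearly independent on every interval, so $K$
contains a ball about the origin. We call the largest radius of such a
ball $r$.

Denoting area by $|\cdot|$, we define
\begin{align}
\nu=\inf\big\{|A|+|B|:K\subset(A\times\mathbb C)\cup
(\mathbb C\times B)\big\}, \label{nu}
\end{align}
where $A,B\subset\mathbb C$ are open. The points
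$(\sqrt x e^{i\theta},\sqrt{r^2-x}\,e^{i\theta})$, $0\le x\le r^2$, lie
in $K$, and both projections carry $dx\,d\theta/2$ to area measure.
Hence
\begin{align}
\nu\ge\pi r^2>0. \label{ball}
\end{align}
Our main result is that, for each fixed $0<F<1$,
\begin{align}
T(d,F)=[1+o(1)]\sqrt{Fd/\nu}\qquad(d\to\infty). \label{main}
\end{align}
The lower bound is proved in Sec.~\ref{sec:limit} and the upper bound
in Sec.~\ref{sec:protocol}. We first collect the operations that the
device supplies. Errors are measured in the norm of state vectors. As
the operations are unitary, we may evaluate each error on the ideal
intermediate state and add the results.

{\it Conditional displacements.} The set $K_{[t,t+\tau]}$ is a rotated
copy of $K_{[0,\tau]}$. It contains a centered ball of radius
$r(\tau)>0$, and we can take $r(n\tau)\ge nr(\tau)$. Given $z\ne0$,
consider the first $\tau$ for which $z\in K_{[t,t+\tau]}$. Then $z$ is
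a boundary point with some outer normal $u$. It is therefore produced
by $s={\rm sgn}(u\cdot f)$, which has finitely many sign changes. Thus
$C(z)$ can be performed exactly in a time $O(1+|z|)$, and this time
tends to zero with $|z|$, uniformly in the starting time.

The device can also idle for any prescribed time. Indeed, the
Hobby--Rice theorem \cite{hobby} states that any $k$ integrable real
functions on an interval are orthogonal to some sign function with at
most $k$ sign changes. We apply it to the components of $f$.

{\it Conditional rotations.} Let $\hat\varphi$ be a real affine
function of $\hat z$. Then $e^{i\hat\varphi\sigma_z/2}$ is a
conditional displacement times a qubit rotation, and can be used for
quantum signal processing \cite{sinanan,singh}. We need the following
theorem \cite{gqsp}. Every polynomial in $x$ of degree at most $k$ that
is bounded by one on $|x|=1$ is the upper left entry of a product of
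$k$ factors ${\rm diag}(x,1)$ interleaved with constant unitaries.

Let $P(\varphi)$ be a trigonometric polynomial of degree $L$ with
$|P|\le1$, and apply the theorem to $e^{iL\varphi}P$. After a final
phase gate we obtain a $2\pi$-periodic matrix $V(\varphi)\in SU(2)$
with $V_{00}=P$, where $V(\hat\varphi)$ uses $2L$ conditional
displacements. For real $\theta$,
\begin{align}
\|V-e^{i\theta\sigma_z}\|^2=2-2\,{\rm Re}(Pe^{-i\theta})
\le2|P-e^{i\theta}|. \label{su2}
\end{align}
A fixed change of qubit basis turns $e^{i\theta\sigma_z}$ into
$R(\theta)=e^{-i\theta\sigma_y}$. We use two choices of $P$.

A {\it step rotation} approximates $R(\theta(q))$, where $\theta$ is
piecewise constant with period $\Lambda$ and two jumps per period. Take
$\hat\varphi=2\pi q/\Lambda$ and let $P$ be the Fej\'er mean of
$e^{i\theta}$. At distance at least $x\Lambda$ from the jumps,
$|P-e^{i\theta}|=O(1/(Lx))$. There Eq.~(\ref{su2}) gives
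\begin{align}
\text{error}=O\big((Lx)^{-1/2}\big). \label{step}
\end{align}
The error on any fixed state therefore vanishes as $L\to\infty$. If $q$
is uniformly distributed over whole periods, the excluded region adds
$O(\sqrt x)$. With $x\sim\eta^2$ and $L\sim\eta^{-4}$, error $\eta$ is
then reached in
\begin{align}
\text{time}=O\big(\eta^{-4}(1+1/\Lambda)\big). \label{steptime}
\end{align}
The implemented operator is exactly $\Lambda$-periodic in $q$.

A {\it site rotation} addresses one coherent component. Fix distinct
sites $m_1,\dots,m_M\in\mathbb Z^4$. Suppose that component $\mu$ lies
within a bounded distance of $z_0+\rho m_\mu$, where $\rho$ is large.
Choose $c\in\mathbb Z^4$ and an integer $N$ such that the numbers
$c\cdot m_\mu$ are distinct modulo $N$. To address component $\mu$, put
\begin{align}
\hat\varphi&=\frac{2\pi c\cdot(\hat z-z_0-\rho m_\mu)}{N\rho},\quad
Y=\frac{\sin^2(N\varphi/2)}{N^2\sin^2(\varphi/2)},\nonumber\\
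P&=1-W+e^{i\theta}W,\qquad W=3Y^2-2Y^3 .
\end{align}
Here $0\le W\le1$, so $|P|\le1$. Moreover, $W\le3Y^2$ and
$1-W\le3(1-Y)^2$. Thus $P=e^{i\theta}$ at $\varphi=0$ and $P=1$ at the
other nodes $\varphi_j=2\pi j/N$, with deviations
$O(|\varphi-\varphi_j|^4)$. In each component,
$\hat\varphi-\varphi_j$ is Gaussian with mean and width $O(1/\rho)$ for
the corresponding node. By Eq.~(\ref{su2}), the sequence applies
$R(\theta)$ to component $\mu$ and leaves the others unchanged, with
\begin{align}
\text{error}=O(\rho^{-2}). \label{site}
\end{align}
It uses a fixed number of displacements of size $O(1/\rho)$, so its
duration tends to zero as $\rho\to\infty$.

{\it Splitting.} With the qubit in $|0\rangle$, apply $R(\theta)$ to
one part of the oscillator state, followed by $C(-z/2)$. Apply
$R(-\pi/2)$ selectively to the copy that now carries $|1\rangle$, and
finish with $C(z/2)$. This transfers a fraction $\sin\theta$ of the
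amplitude of that part to a copy displaced by $z$, and returns the
qubit to $|0\rangle$. Such steps are familiar from the preparation of
cat and grid states \cite{leghtas,grid,zhou}.

\section{Limiting the entanglement of two $LC$ modes}
\label{sec:limit}

Consider any protocol of duration at most $T$, a unit vector $u$ and
$x>0$. Operations on the qubit and ancillas, averaged over outcomes, do
not change $\langle e^{xu\cdot\hat z}\rangle$. A displacement $C(z)$
multiplies it by at most $e^{x|u\cdot z|}$. Consequently,
\begin{align}
\langle e^{xu\cdot\hat z}\rangle\le
\exp\big[xh_{[0,T]}(u)+x^2/8\pi\big]. \label{moment}
\end{align}
Continuous controls obey the same bound, by the Trotter limit and lower
semicontinuity of the expectation of a positive operator. Let $Q$ be
the Husimi distribution of the final state averaged over all outcomes.
Its extra vacuum noise replaces $x^2/8\pi$ by $x^2/4\pi$. Markov's
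inequality with $x=2\pi y$ gives
\begin{align}
Q\{z:u\cdot z>h_{[0,T]}(u)+y\}\le e^{-\pi y^2}. \label{tail}
\end{align}

Fix sets $A,B$ of finite area that are admissible in Eq.~(\ref{nu}). By
compactness, there are unit vectors $u_1,\dots,u_k$ and $\gamma>0$ such
that the polytope $\{z:u_j\cdot z\le h(u_j)+2\gamma\ \forall j\}$ lies
in $(A\times\mathbb C)\cup(\mathbb C\times B)$. Introduce the
localization operators \cite{daub}
\begin{align}
G_1=\int_{TA}|z\rangle\langle z|\,d^2z,\qquad
G_2=\int_{TB}|z\rangle\langle z|\,d^2z
\end{align}
on the two modes. They satisfy $0\le G_i\le1$ and have traces $T^2|A|$
and $T^2|B|$. For large $T$, Eqs.~(\ref{mean}) and (\ref{tail}) imply
\begin{align}
\langle(1-G_1)\otimes(1-G_2)\rangle\le ke^{-\pi\gamma^2T^2}.
\end{align}
For $0<\zeta<1$, let $\Pi_i$ project on the eigenvalues of $G_i$ that
are at least $1-\zeta$. Then $1-\Pi_i\le(1-G_i)/\zeta$, and the two
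ranks add up to at most $d_0=T^2(|A|+|B|)/(1-\zeta)$.

Refine the measurement records so that record $x$ leaves an
unnormalized pure state $\psi_x$ of the modes, and put
$\psi'_x=[(1-\Pi_1)\otimes(1-\Pi_2)]\psi_x$. The last estimates give
$\sum_x\|\psi'_x\|^2\le k\zeta^{-2}e^{-\pi\gamma^2T^2}$. The remaining
vector
\begin{align}
\psi_x-\psi'_x=\big[\Pi_1\otimes1+(1-\Pi_1)\otimes\Pi_2\big]\psi_x
\end{align}
has Schmidt rank at most $d_0$ and norm at most $\|\psi_x\|$. For any
maximally entangled $\Phi_x$ of rank $d$ we therefore have
\begin{align}
|\langle\Phi_x|\psi_x\rangle|\le\sqrt{d_0/d}\,\|\psi_x\|+\|\psi'_x\|.
\end{align}
Take the root of the sum of squares over any set of accepted records of
total probability $P_s$. Choose $A,B$ nearly optimal and $\zeta$ small.
It follows that for each $\nu'>\nu$ there is a $\gamma'>0$ such that,
for all large $T$, the fidelity conditioned on acceptance obeys
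\begin{align}
\sqrt F\le\sqrt{\nu'T^2/d}+e^{-\gamma'T^2}/\sqrt{P_s}. \label{converse}
\end{align}
With $P_s=1$ this proves the lower bound in Eq.~(\ref{main}). The same
lower bound holds for heralded schemes with $P_s\ge e^{-o(d)}$. This
section has not used $\omega_1\ne\omega_2$.

\section{Entangling two $LC$ modes at the speed limit}
\label{sec:protocol}

We divide each phase plane into square cells of side $\ell$, a small
multiple of $T$. The protocol first carries one coherent component to
each of $M$ pairs of cells, which takes almost all the time. It then
fills all these pairs with entanglement at once.

{\it Transporting the components.} Fix distinct
$m_1,\dots,m_M\in\mathbb Z^4$ and $v>0$ with $vm_\mu\in K$ for all
$\mu$. Fix also $\eta>0$ and $0<\zeta<1/3$. We show that for large
$\ell$ the state
\begin{align}
|0\rangle\frac1{\sqrt M}\sum_{\mu=1}^M e^{i\phi_\mu}|\ell m_\mu\rangle,
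\label{cat}
\end{align}
with some known phases, can be prepared to error $\eta$ in time
\begin{align}
\frac{\ell}{(1-3\zeta)v}+o(\ell). \label{ttime}
\end{align}
The leading term does not depend on $M$.

Start with $\rho=\ell^{2/3}$. One displacement and $M-1$ splitting
steps create components of equal weight at the points $\rho m_\mu$.
This takes time $O(\ell^{2/3})$ and has error $O(\ell^{-4/3})$.

Next divide time into blocks of a fixed length $b$. By
Eq.~(\ref{mean}), we can choose $b$ so that $K_I\supset(1-\zeta)bK$ for
every block $I$. Divide each block into $J$ equal slots, and reserve
the first fraction $1/J$ of each slot as a control window. Let $g_j$ be
the integral of $f$ over the rest of slot $j$. The set
$Z_I=\{\sum_js_jg_j:|s_j|\le1\}$ has support function
$\sum_j|u\cdot g_j|$. Since $f$ and $\dot f$ are bounded, this differs
from $h_I(u)$ by $O(1/J)$, uniformly in $I$ and in unit $u$. Put
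$e_0=4b|f|/J$, noting that $|f|$ is constant. We fix $J$ so large that
\begin{align}
Z_I\supset(1-2\zeta)bK,\quad
e_0\le\min\Big\{\zeta br,\frac{\eta}{2\sqrt{\pi M}}\Big\}.
\end{align}

Suppose that a block begins with component $\mu$ at
$\rho m_\mu+e_\mu$, where $|e_\mu|\le e_0$. For any increment
$0\le\rho'-\rho\le(1-3\zeta)bv$, the vector $(\rho'-\rho)m_\mu-e_\mu$
lies in $(1-2\zeta)bK$. We can therefore solve
\begin{align}
\sum_js_{\mu j}g_j=(\rho'-\rho)m_\mu-e_\mu,\qquad|s_{\mu j}|\le1 .
\end{align}
We now use a standard rounding argument \cite{beck}. For each $\mu$
there are four real equations, so an extreme point of the solution set
has at most four entries different from $\pm1$. Rounding these to the
nearest sign changes the sum by at most $4\max_j|g_j|\le e_0$.

In window $j$ we apply at most $M$ site rotations, so that the qubit
has $\sigma_z=s_{\mu j}$ in component $\mu$, and idle until the window
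ends. Throughout the block the components stay within $e_0+b|f|$ of
$\rho m_\mu$, so Eq.~(\ref{site}) applies. For large $\ell$ the
rotations fit into the window. Free evolution during the rest of the
slot moves each component by its own vector $s_{\mu j}g_j$. The block
thus ends with every component within $e_0$ of $\rho'm_\mu$, and the
induction continues.

Use the largest increment in every block but the last, stop at
$\rho=\ell$, and return the qubit to $|0\rangle$ by site rotations. The
duration is given by Eq.~(\ref{ttime}). The $O(\ell)$ site rotations
have total error $O(\ell\cdot\ell^{-4/3})\to0$, which is why second
order accuracy was needed in Eq.~(\ref{site}). Up to a phase,
$|\ell m_\mu+e_\mu\rangle$ is within $\sqrt\pi e_0$ of
$|\ell m_\mu\rangle$. The residual offsets hence contribute at most
$\sqrt{\pi M}e_0\le\eta/2$, and we have reached the state (\ref{cat}).

{\it Filling the cells.} Let $\ell=2^n$. For $0\le j<\ell^2$ define the
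wave functions
\begin{align}
\xi_j(q)&=\ell^{1/2}\,{\bf 1}_{[j/\ell,(j+1)/\ell)}(q),\nonumber\\
\chi_j(q)&=\ell^{-1/2}e^{2\pi ijq/\ell}\,{\bf 1}_{[0,\ell)}(q).
\end{align}
The translates of all the $\xi_j$ by $\ell\mathbb Z^2$ are orthonormal.
Indeed, two of them either have disjoint supports or are different
Fourier modes of one interval. The same holds for the $\chi_j$. The
state $\Phi_\ell=\ell^{-1}\sum_j\xi_j\otimes\chi_j$ is supported on
$[0,\ell)^2$, where
\begin{align}
\Phi_\ell(q_1,q_2)=\ell^{-1}e^{2\pi i\lfloor\ell q_1\rfloor q_2/\ell}.
\end{align}
Call the sites $m_\mu\in\mathbb Z^2\times\mathbb Z^2$ a matching if
their first entries are distinct and their second entries are distinct.
For a matching, and for any phases,
\begin{align}
\frac1{\sqrt M}\sum_\mu e^{i\phi'_\mu}D(\ell m_\mu)|\Phi_\ell\rangle
\label{target}
\end{align}
is exactly maximally entangled with rank $M\ell^2$. We now convert
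(\ref{cat}) into (\ref{target}), to error $O(\eta)$, in time
\begin{align}
c_\eta\ell+o(\ell), \label{ftime}
\end{align}
where $c_\eta$ is independent of $M$ and of the sites.

Besides qubit rotations, we use only step rotations whose period
divides $\ell$, and gates $C(z)$ with $z\in(2\ell)^{-1}\mathbb Z^4$.
Each commutes with every $D(\ell m_\mu)$ up to an overall sign, as in a
grid code \cite{gkp}. It therefore suffices to describe a sequence that
takes the vacuum to $\Phi_\ell$, provided we control the sum of the
errors over the cells. There are three steps.

(i) Approximate the vacuum of each mode, to error $\eta/\sqrt M$, by a
normalized nonnegative step function with finitely many steps of width
$w$, where $1/w$ is a power of two. This function is obtained from the
box $w^{-1/2}{\bf 1}_{[0,w)}$ by finitely many splitting steps along
$q$. The boxes are addressed by step rotations whose period is a power
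of two exceeding the range involved. Running this sequence backwards,
with accurate enough step rotations, turns the vacuum into the box with
error $O(\eta/\sqrt M)$. Its duration is bounded independently of
$\ell$, and its gates are of the allowed kind when $\ell$ is large.

(ii) Double the width $w'$ of each box until it equals $\ell$. Each
doubling is a splitting step with shift $w'$ and angle $\pi/4$. It
needs one step rotation of period $2w'$, on a state whose position is
uniform over one period. There are $O(n)$ doublings, and we allow each
an error $\eta/(n\sqrt M)$. By Eq.~(\ref{steptime}) the step rotations
take time $O(n^5)=o(\ell)$. The shifts form a geometric series and take
time $O(\ell)$, with a constant independent of $M$. By the triangle
inequality, steps (i) and (ii) cause an error $O(\eta)$ in the full
superposition.

(iii) We generate the phase of $\Phi_\ell$ by reading binary digits of
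a quadrature into the qubit, as in Ref.~\cite{digits}. For $0\le k<2n$,
the digit $\beta_k(q_1)$ of weight $2^k$ in $\lfloor\ell q_1\rfloor$
is a square wave of period $2^{k+1}/\ell$. A step rotation takes the
qubit to $|\beta_k\rangle$. Apply
$U_k=e^{-i\pi2^k\sigma_zq_2/\ell}$, undo the step rotation, and apply
$U_k^\dag$. The net factor is $e^{2\pi i2^k\beta_kq_2/\ell}$, and the
product over $k$ gives $\Phi_\ell$. Allow each of these step rotations
an error $\eta/(k+1)^2$ in a single cell. Since $q_1$ is uniform on
$[0,\ell)$, the total time is of order
\begin{align}
\sum_{k<2n}\Big[\frac{(k+1)^8}{\eta^4}\Big(1+\frac{\ell}{2^k}\Big)
+\frac{2^k}{\ell}\Big]=O(\eta^{-4}\ell).
\end{align}

The errors of step (iii) do not grow with $M$. Let $E(q_1,q_2)$ be the
qubit-valued error vector of one step rotation in one cell. It is
supported on $[0,\ell)^2$, and there $\|E(q_1,q_2)\|$ is independent of
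$q_2$. Consider its translates by $\ell m_\mu$ and $\ell m_{\mu'}$,
with $\mu\ne\mu'$. If the position entries of the sites differ, the
supports are disjoint. Otherwise the inner product is, up to a phase,
\begin{align}
\int\|E(q_1,q_2)\|^2e^{2\pi i\ell(k_1q_1+k_2q_2)}\,dq_1dq_2 ,
\end{align}
where the integers $k_i$ are the differences of the momentum entries.
The matching condition gives $k_2\ne0$, so the $q_2$ integral vanishes.
The error of the superposition thus equals the error of one cell. This
establishes Eq.~(\ref{ftime}).

{\it Choosing the cells.} Given $F$, choose $F<F'<1$ and put
$T=\sqrt{F'd/\nu}$. Fix small $\eta$ and $\zeta$, and then fix
$\delta_0>0$ such that
\begin{align}
\delta_0\le\zeta r,\quad c_\eta\delta_0\le\zeta,\quad
\nu+\delta_0^2\le\nu/F'.
\end{align}
For large $d$, take $\ell=2^n$ with
$\delta=\ell/T\in(\delta_0/2,\delta_0]$. Form a bipartite graph on two
copies of $\mathbb Z^2$, whose edges are the finitely many pairs $m$
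with $\delta m\in(1+\zeta)K$. Associate with each vertex $y$ the closed
square of side $\delta$ centered at $\delta y$.

Each point of $K$ lies in a product of two such squares. The center of
this product is within distance $\delta\le\zeta r$ of the point, and so
defines an edge. Hence any set of vertices meeting all edges supplies,
after an arbitrarily small enlargement of its squares, a cover in
Eq.~(\ref{nu}). Such a set must have at least $\nu/\delta^2$ elements.
K\"onig's theorem \cite{konig} states that in a finite bipartite graph
the least size of such a set equals the largest size of a matching.
There is therefore a matching with $M=\lceil\nu/\delta^2\rceil$ sites,
and
\begin{align}
F'd\le M\ell^2\le(\nu+\delta_0^2)T^2\le d. \label{rank}
\end{align}

Apply the transport and filling sequences to this matching. For $v$ we
take the largest value with $vm_\mu\in K$ for all $\mu$, which is at
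least $\delta/(1+\zeta)$. Only finitely many matchings can occur for
$\delta\in(\delta_0/2,\delta_0]$, so the remainder estimates hold
uniformly as $d\to\infty$. The total duration is at most
\begin{align}
\Big[\frac{1+\zeta}{1-3\zeta}+\zeta+o(1)\Big]\sqrt{F'd/\nu}.
\end{align}
By Eq.~(\ref{rank}), extending the Schmidt families of (\ref{target})
to $d$ vectors gives a maximally entangled state whose overlap with
(\ref{target}) is at least $\sqrt{F'}$. The fidelity is thus at least
$[\sqrt{F'}-O(\eta)]^2$, which exceeds $F$ for small $\eta$. Since
$\zeta$ and $F'-F$ can be arbitrarily small, Eq.~(\ref{main}) is
proved. No measurement has been used.

{\it Evaluating the speed.} If $\omega_1/\omega_2$ is irrational, the
two phases in $f$ are equidistributed on the torus, and
\begin{align}
h(u)=\frac{2}{\pi^{3/2}}\int_0^{2\pi}\frac{d\theta}{2\pi}
\Big|\lambda_1|u_1|+\lambda_2|u_2|e^{i\theta}\Big|.
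\end{align}
Then $K$ is invariant under separate rotations of the two planes. Let
$y=(y_1,y_2)$ be a boundary point of $K$ with $|y|=r$. The supporting
plane at $y$ and the rotation symmetry give
$|z_1||y_1|+|z_2||y_2|\le r^2$ for all $z\in K$. Hence
$|z_i|\le|y_i|$ for at least one $i$. Two discs of radii just above
$|y_1|$ and $|y_2|$ are therefore admissible in Eq.~(\ref{nu}).
Together with Eq.~(\ref{ball}), this gives $\nu=\pi r^2$, that is,
\begin{align}
\sqrt\nu=\min_\alpha\int_0^{2\pi}\frac{d\theta}{\pi^2}
\big|\lambda_1\cos\alpha+\lambda_2e^{i\theta}\sin\alpha\big|.
\end{align}
For $\lambda_1=\lambda_2=\lambda$ the modulus is
$\lambda\sqrt{1+x\cos\theta}$ with $x=\sin2\alpha$. Its integral is
even and concave in $x$, so the minimum is at $x=1$. We obtain
$\nu=32\lambda^2/\pi^4$ and
\begin{align}
T(d,F)=[1+o(1)]\frac{\pi^2}{4\sqrt2}\frac{\sqrt{Fd}}{\lambda}.
\label{equal}
\end{align}

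For comparison, the energy-growth inequality of Ref.~\cite{furches}
limits the total photon number here to $2\lambda^2T^2$. A maximally
entangled state of rank $d$ holds at least $d-1$ photons on average,
which gives $T\ge\sqrt{(d-1)/2}/\lambda$. As $F\to1$, the true constant
in Eq.~(\ref{equal}) is larger by the factor $\pi^2/4$. The choice of
matching also matters. Filling the largest product of two equal discs
inside $TK$ would give only the rank $\nu T^2/2$. The optimum pairs
large amplitudes in one circuit with small amplitudes in the other.

{\it Equal frequencies.} Let $\omega_1=\omega_2$, as for the symmetric
circuits of Ref.~\cite{ctz}. The qubit then couples only to the mode
$c_1a_1+c_2a_2$, where $c_i=\lambda_i/(\lambda_1^2+\lambda_2^2)^{1/2}$.
Conditional displacements and step rotations remain available for this
mode. Equation~(\ref{converse}) still holds, and covering one
projection of $K$ gives $\nu\le4\min_i\lambda_i^2/\pi^2$. We show that
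the resulting order $\sqrt d$ is attained when $d$ is a power of two.

Use splitting steps to double an array of coherent states with a large
fixed spacing $\rho$, first along $q$ and then along $p$. Stop when it
has $d$ points and both sides are of order $\sqrt d$. Doubling an array
of $N$ columns needs one step rotation of period $2N\rho$, with jumps
at distance $\rho/2$ from the outer columns of each copy. Where $q$
lies in the half period of its own copy and at least $\rho/4$ from the
jumps, Eq.~(\ref{step}) gives an error $O(\sqrt{N/L})$.

To bound the rest, note that a column at $y$ has a wave function
proportional to $N^{-1/2}e^{-\pi(q-y)^2}t(q)$, where $|t|$ has period
$1/\rho$ and mean square one. Its norm on $|q-y|>x$ is
$O(N^{-1/2}e^{-\pi x^2})$. Summing over the columns, the excluded
region contributes $O(N^{-1/2}e^{-\pi\rho^2/16})$. The same estimates
hold with $q$ and $p$ exchanged.

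Let $N_*$ be the final number of columns or rows, and choose
$L=\lceil\eta^{-2}N[1+\log_2(N_*/N)]^4\rceil$. Summing over
$N=1,2,4,\dots$, the error is $O(\eta+e^{-\pi\rho^2/16})$ and the time
is $O((\rho+\eta^{-2})\sqrt d)$. The output approximates the entangled
coherent state
\begin{align}
d^{-1/2}\sum_ze^{i\phi_z}|c_1z\rangle|c_2z\rangle, \label{ecs}
\end{align}
where $z$ runs over the array. The Gram matrix of the $|c_iz\rangle$
has off-diagonal absolute row sums $O(e^{-\pi c_i^2\rho^2/2})$,
uniformly in $d$. Symmetric orthogonalization thus puts (\ref{ecs})
within $O(\sum_ie^{-\pi c_i^2\rho^2/2})$ of a maximally entangled
state. Taking $\rho$ large and $\eta$ small proves
$T(d,F)=\Theta(\sqrt d)$ in this case.

{\it Arbitrary coherent states.} For an initial state
$|\alpha_1\alpha_2\rangle$, with $\alpha_i$ the eigenvalue of $a_i$,
pass to the displaced frame. The only new term in the Hamiltonian is
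proportional to $\sigma_z$, and it is cancelled by adding
$4\sum_i\lambda_i{\rm Re}(\alpha_ie^{-i\omega_it})$ to
$\varepsilon(t)$. All the results therefore hold uniformly in the known
amplitudes $\alpha_i$. Including the amplitudes in the record extends
Eq.~(\ref{converse}) to mixtures of coherent states.

In particular, the lower bound holds for thermal states. At a fixed
temperature the upper bound holds too, if we use measurements. The
initial state is arbitrarily close to one supported on finitely many
products of boxes of small width $w$. Step rotations and qubit readouts
identify the occupied box in each mode. A shift and the splitting steps
of (i) then produce the vacuum to any desired accuracy, in a time
independent of $d$.

\section{Decoherence analysis and conclusion}

The effect of weak damping can be bounded along the ideal trajectory
$\Psi(t)$ that starts from the vacuum. For a Lindblad equation with
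jump operators $L_k$, the Hamiltonian terms cancel in the derivative of
the overlap, and the jump terms are nonnegative. Hence
\begin{align}
\frac{d}{dt}\langle\Psi|\hat\rho|\Psi\rangle\ge
-\Big\|\sum_kL_k^\dag L_k\Psi\Big\|.
\end{align}
Let the qubit part of this sum have norm $\Gamma$, let each circuit
lose photons at rate $\kappa$, and take $\lambda_i\sim\lambda$.
Equation~(\ref{moment}) bounds the fourth moments of the quadratures
and gives $\|a_i^\dag a_i\Psi\|=O(1+\lambda^2t^2)$. The overlap with
the ideal output therefore falls by at most
$\Gamma T+O(\kappa T+\kappa\lambda^2T^3)$. For $T\sim\sqrt d/\lambda$
this is small when
$d\ll\min\{(\lambda/\Gamma)^2,(\lambda/\kappa)^{2/3}\}$.

Three limitations should be kept in mind. (i) Equation~(\ref{main}) is
asymptotic at fixed circuit parameters and fidelity. We have not
estimated how large $d$ must be before the leading term dominates.
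(ii) The pulses are ideal. Each finite sequence can be approximated
with finite amplitudes, but these amplitudes may depend on $d$. The
lower bound remains valid under any amplitude limit. (iii) For exactly
equal frequencies we have found the optimal order, and the constant
remains open.

In conclusion, the circuit proposed in Ref.~\cite{ctz} for one ebit can
deterministically generate any number of ebits, at any nonzero
coupling. With detuned circuits, the largest maximally entangled state
available at fidelity $F$ after a time $T$ carries
$\log_2(\nu T^2/F)+o(1)$ ebits. Qubit pulses alone reach this number
from arbitrary coherent states, and no qubit control can exceed it.

\end{document}
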